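\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
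\newcommand{\CH}{\operatorname{CH}}

\begin{document}

\title{\large\textbf{ON BIRATIONAL MAPS OF FANO HYPERSURFACES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study birational maps from a smooth complex Fano hypersurface $X$ of degree $d$, dimension $\geq 3$ and arbitrary index, where $X$ is odd dimensional or very general. We show that if a birational map to a smooth variety contracts a divisor of $X$, then the degree of this divisor is divisible by every prime $p<d/2$ not dividing $d$. For birational maps between smooth hypersurfaces this yields congruences, and a lower bound for the degrees of a non-isomorphism which is exponential in $d$ and independent of the dimension. This is a partial answer to a question of Koll\'ar.
\end{abstract}

\tableofcontents

\section{Introduction}

Iskovskikh and Manin \cite{IM71} proved that a birational map between smooth quartic threefolds is an isomorphism. The same is now known for all smooth hypersurfaces of Fano index 1 and dimension $\geq 3$ (\cite{dF13}; see \cite{Kol19} for the history). Pukhlikov \cite{Puk16} treated general hypersurfaces of index 2 and large dimension. Koll\'ar \cite{Kol19} asked whether every birational map between smooth hypersurfaces of degree $\geq 5$ is an isomorphism.

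In this paper we consider hypersurfaces of arbitrary index. The difficulty is that the Noether--Fano inequality loses its force when the index is large. Reduction to positive characteristic has given results on birational automorphisms of finite order \cite{CJS22}, and congruences for the topological degrees of rational self-maps \cite{CS24}. These concern very general hypersurfaces whose degree grows linearly with the dimension. The recent theorems on stable irrationality \cite{Hot26}, \cite{BBPZ26} hold in all dimensions, but they are statements about birational types and not about individual maps. We know of no earlier restriction on the degrees of birational maps, or on the divisors they contract, that addresses Koll\'ar's question for fixed degree and arbitrary dimension.

We work over $\mathbb{C}$. Call a smooth hypersurface $X\subset\mathbb{P}^{n+1}$ of degree $d\geq 3$ and dimension $n\geq 3$ \emph{Hodge general} if $H^n_{\mathrm{prim}}(X;\mathbb{Q})$ contains no nonzero Hodge class. If $n$ is odd, every smooth $X$ is Hodge general. If $n$ is even, a very general $X$ is, because the monodromy acts irreducibly on the primitive cohomology \cite{Del73}. A prime divisor $E\subset X$ is cut out by one form, whose degree we call the \emph{degree} of $E$. Put
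\[
N_d=\prod_{p\ \mathrm{prime},\ 2p<d,\ p\nmid d}p .
\]
Then $N_d>1$ for $d=5$ and for all $d\geq 7$, and $\log N_d\sim d/2$ by the prime number theorem. Our main results are as follows.

\begin{theorem}[= Theorem \ref{thm-main}]\label{thm-main-intro}
Let $X$ be a Hodge general Fano hypersurface of degree $d$, and let $\varphi:X\dashrightarrow Y$ be a birational map to a smooth projective variety. Then the degree of every prime divisor contracted by $\varphi$ is divisible by $N_d$.
\end{theorem}

\begin{theorem}[= Corollary \ref{cor-maps}]\label{thm-maps-intro}
Let $X$ be as above, and let $\varphi:X\dashrightarrow X'$ be a birational map to a smooth hypersurface. Let $\sfa,\sfa'$ be the Fano indices, and let $\varphi$, $\varphi^{-1}$ be given by forms of degrees $m$, $m'$ without common divisor.
\begin{enumerate}
\item[(i)] We have $mm'\equiv 1$ and $\sfa' m\equiv \sfa$ modulo $N_d$.
\item[(ii)] If $mm'\leq N_d$, then $\varphi$ is an isomorphism.
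\item[(iii)] If $\varphi$ is an open embedding outside a divisor none of whose components has degree divisible by $N_d$, then $\varphi$ is an isomorphism.
\end{enumerate}
\end{theorem}

For example, on a smooth quintic of any odd dimension $\geq 3$, every birational automorphism is given by forms of odd degree, and none contracts a hyperplane section. The condition $2p<d$ cannot be weakened to $p<d$. Indeed, projection from a general point of a cubic gives an involution which is defined by quadrics and contracts a hyperplane section.

The proof can be read as the vanishing modulo $p$ of the genus 0 Gromov--Witten invariants that count uniruled divisors, on all birational models of $X$ at once. We never use moduli of stable maps, however. We work with cycles on jet schemes of the affine cone over $X$, where integrality is automatic. This model of quantum cohomology goes back to Givental \cite{Giv95}; see Iritani \cite{Iri06} and Arkhipov--Kapranov \cite{AK06}. A birational model is encoded by contact loci \cite{ELM04} imposed at moving points, and these form factorizable families in the sense of \cite{BD04}.

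The first step shows that on a Hodge general $X$ such families can be replaced by ones built from the hyperplane class alone (Proposition \ref{prop-reduction}). The idea that birational geometry only moves quantum cohomology along Hodge classes is due to Katzarkov--Kontsevich--Pantev--Yu \cite{KKPY25}. The second step is a vanishing theorem modulo $p$ (Theorem \ref{thm-vanishing}). It uses a version of the quantum Steenrod operations \cite{Fuk97}, \cite{SW22}. As in Lonergan \cite{Lon21}, these are constructed by letting a $\mu_p$-orbit of points collide, and as in Lee \cite{Lee23}, they are compared with a $p$-curvature.

We do not settle Koll\'ar's question. Our method says nothing when $d=6$, and it does not exclude maps all of whose contracted divisors have degree divisible by $N_d$. Theorem \ref{thm-main-intro} suggests the following stronger form of the question.

\begin{question}
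Let $X$ be a smooth hypersurface of degree $\geq 5$ and dimension $\geq 3$. Is it true that a birational map from $X$ to a smooth projective variety never contracts a divisor?
\end{question}

In Section \ref{sec-recap} we collect the facts on jet schemes that we need. In Section \ref{sec-conditions} we define the generating functions, and in Section \ref{sec-hyper} we reduce them to hypergeometric series. Section \ref{sec-vanishing} contains the vanishing theorem, and Section \ref{sec-divisors} the proofs of Theorems \ref{thm-main-intro} and \ref{thm-maps-intro}. Two longer proofs are in the appendices.

\section{Recap of equivariant homology of jet schemes}\label{sec-recap}

Throughout, $X=\{F=0\}\subset\mathbb{P}^{n+1}$ is Hodge general, of index $\sfa=n+2-d\geq1$, and $\widehat X\subset\mathbb{C}^{n+2}$ is its affine cone. We fix a prime $p$ with $2p<d$ and $p\nmid d$. Homology is Borel--Moore homology with coefficients in $\Zp$.

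For $0\leq L\leq N$ let
\[
J_{N,L}=\{x\in(\mathbb{C}[z]/z^N)^{n+2}\ :\ z^L\mid F(x)\}.
\]
The torus $T=(\mathbb{C}^*)^2$ acts by $x(z)\mapsto\alpha\, x(\tau^{-1}z)$. We write $h,t$ for the characters $\alpha,\tau$. The coefficient of $z^i$ in $x$ then has weight $h-it$, and that in $F(x)$ has weight $dh-it$.

Put $j_0=\lceil L/d\rceil$ and $u_+=\max(u,0)$. For $0\leq j\leq j_0$ let
\[
S_j=\{x=z^jx'\ :\ z^{(L-dj)_+}\mid F(x')\}\subset J_{N,L}.
\]
Then $J_{N,L}=S_0\supset\dots\supset S_{j_0}$, and $S_{j_0}$ is a linear space of codimension $(n+2)j_0$. For $j<j_0$, the map $x\mapsto x'(0)$ makes $S_j\setminus S_{j+1}$ a tower of affine bundles over $\widehat X\setminus 0$, of codimension $L+\sfa j$ in the ambient space. It follows that $J_{N,L}$, and hence each $S_j$, is an integral complete intersection.

\begin{lemma}\label{lem-homology}
Let $\gamma\in H^T_*(J_{N,L})$ have even degree. Suppose that $c\,t^i\gamma$ is the class of an algebraic cycle for some integers $c\neq0$ and $i\geq 0$. Then $\gamma\in\sum_j\Zp[h,t]\cdot[S_j]$.
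\end{lemma}

\begin{proof}
For $j<j_0$ we have $H^T_*(S_j\setminus S_{j+1})=H^*(X)[t]$, the hyperplane class being $h-jt$. Since $p\nmid d$, the group $H^*(X)$ is the direct sum of $H^n_{\mathrm{prim}}(X)$ and the span of the powers of the hyperplane class. If $n$ is odd, the lemma follows from the exact sequences of the pairs $(S_j,S_{j+1})$.

If $n$ is even, these sequences are short exact. Let $H'$ be the $\Zp[t]$-span of the classes $h^i[S_j]$, where $i\leq n$ if $j<j_0$. The quotient by $H'$ is an iterated extension of Tate twists of $H^n_{\mathrm{prim}}(X)[t]$. So it is torsion free over $\Zp[t]$ and has no nonzero Hodge class. Hence $\gamma\in H'$.
\end{proof}

This is the only place where we use that $X$ is Hodge general.

For a $T$-invariant cycle $A$ in a representation of $T$, let $\md(A)\in\Zp[h,t]$ be its equivariant class. For a cycle on $J_{N,L}$ put $\langle A\rangle=\md(A)/\prod_{0\leq i<L}(dh-it)$. Then
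\begin{equation}\label{eq-phi}
\langle S_j\rangle=\phi_j\prod_{L\leq i<dj}(dh-it),\qquad
\phi_j=\frac{\prod_{0\leq i<j}(h-it)^{n+2}}{\prod_{0\leq i<dj}(dh-it)} .
\end{equation}
Let $Q$ act on $\mathbb{Q}(h,t)$ by $(Qf)(h)=\phi_1(h)f(h-t)$. Then $Q^j\cdot1=\phi_j$ and $hQ=Q(h+t)$. Let $\cD$ be the ring of finite sums $\sum_{j\geq 0} Q^jD_j$ with $D_j\in\Zp[h,t]$, multiplied by this rule.

\begin{lemma}\label{lem-annihilator}
If $D=\sum_{j\leq e} Q^jD_j\in\cD$ and $D\cdot1=0$, then every $D_j$ lies in the ideal $(p,h^2)$.
\end{lemma}

\begin{proof}
Let $\Pi=d\prod_{i=1}^{d-1}(dh+it)$. The factors with $i=p$ and $i=2p$ show that $\Pi\in(p,h^2)$. By (\ref{eq-phi}), $(h^{n+1}-Q\Pi)\cdot1=0$.

We use induction on $e$, the case $e=0$ being trivial. We have $\sum_j\phi_j(h)D_j(h-jt)=0$. The function $\phi_e$ has poles at the $d-1$ zeros of $\Pi(h-et)$, while the $\phi_j$ with $j<e$ do not. So $D_e=\Pi P$, and $P\in\Zp[h,t]$ because $d$ is a unit. Adding $Q^{e-1}P(h-t)(h^{n+1}-Q\Pi)$ to $D$ lowers $e$, and changes the coefficients by elements of $(p,h^2)$.
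\end{proof}

We also recall two facts on Chow groups. Let $Z$ be a $T$-variety.
\begin{enumerate}
\item[(C1)] The $\mathbb{Z}[h,t]$-module $\CH^T(Z)$ is generated by the invariant subvarieties $\kappa$. The relations are $[\dv g]=\theta[\kappa]$, where $g$ is a rational function on $\kappa$ which is an eigenvector of weight $\theta$ \cite[Theorem 2.1]{Bri97}.
\item[(C2)] If a connected solvable group acts on $Z$, then $\CH_i(Z)$ is generated by the invariant subvarieties of dimension $i$. The relations are the divisors of eigenfunctions on invariant subvarieties \cite[Theorem 1]{FMSS95}.
\end{enumerate}

\section{Generating functions of local conditions}\label{sec-conditions}

\begin{definition}
A \emph{condition} of \emph{level} $(N,L)$ is a $T$-invariant irreducible closed subvariety $\kappa\subset J_{N,L}$. It has \emph{order $\geq\nu$} along a form $G$ if $\nu\leq N$ and $z^\nu\mid G(x)$ on $\kappa$.
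\end{definition}

Fix conditions $\bK=(K_1,\dots,K_r)$ of levels $(N_i,L_i)$. For $\bk\in\mathbb{Z}_{\geq0}^r$, put $N(\bk)=\sum k_iN_i$ and $L(\bk)=\sum k_iL_i$. Let $B_\bk$ be the space of tuples $\lambda=(\lambda_i)$ of monic polynomials with $\deg\lambda_i=k_i$. It is a representation of $T$ with Euler class $\bk!\,t^{|\bk|}$. Let
\[
J_\bk=\Big\{(\lambda,x)\ :\ x\in\Big(\mathbb{C}[z]\big/\prod\lambda_i^{N_i}\Big)^{n+2},\ \ \prod\lambda_i^{L_i}\ \Big|\ F(x)\Big\}.
\]
We represent $x$ by polynomials of degree $<N(\bk)$, so that $J_\bk$ lies in a representation of $T$.

Over the locus where all the roots of all the $\lambda_i$ are distinct, require that the jet of $x$ at each root of $\lambda_i$ lie in $K_i$. We denote the closure of this set in $J_\bk$ by $\bK^\bk$. For an invariant cycle $A$ on $J_\bk$, we define
\[
\langle A\rangle=\frac{\md(A)}{\bk!\,t^{|\bk|}\prod_{0\leq i<L(\bk)}(dh-it)},
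\qquad\text{and we put}\qquad
\cJ=\sum_\bk\epsilon^\bk\langle\bK^\bk\rangle .
\]
The following properties are immediate.
\begin{enumerate}
\item[(P1)] On pairs without a common root, multiplication $B_\bk\times B_\bl\to B_{\bk+\bl}$ is \'etale. By the Chinese remainder theorem it pulls $J_{\bk+\bl}$ back to $J_\bk\times J_\bl$, and $\bK^{\bk+\bl}$ back to $\bK^\bk\times\bK^\bl$. A family of cycles with this property is called \emph{factorizable}.
\item[(P2)] $\langle A\rangle$ does not change under push-forward along a map of bases of the form $\lambda_i=\prod_\alpha\mu_\alpha^{k_{\alpha i}}$, since this multiplies $\md$ by the ratio of the Euler classes. Nor does it change if we increase $N_i$ and take preimages.
\item[(P3)] If each $K_i$ has order $\geq\nu_i$ along $G$, then $\prod\lambda_i^{\nu_i}$ divides $G(x)$ on $\bK^\bk$.
\end{enumerate}

Given further conditions $\kappa^1,\dots,\kappa^q$, append them to $\bK$ with new variables $y_1,\dots,y_q$, and set
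\[
\cJ[\kappa^1,\dots,\kappa^q]=t^q\,\partial_{y_1}\cdots\partial_{y_q}\cJ\big|_{y=0}.
\]
We extend this $\mathbb{Z}[t]$-multilinearly. Since $\mathbb{A}^q\to B_q$ has degree $q!$, a condition repeated $q$ times may also be inserted by applying $(t\partial_y)^q$ with a single variable $y$.

Let $Z$ be the closure of $\kappa^1\times\dots\times\kappa^q$ over $\mathbb{A}^q$, and $Z_0$ its fiber over the origin. We write $\{\kappa^1,\dots,\kappa^q\}\in\CH^T(Z_0)$ for the refined restriction of $[Z]$.

\begin{lemma}\label{lem-boundary}
\begin{enumerate}
\item[(i)] Let $g$ be a rational eigenfunction of weight $\theta$ on a condition $\kappa$. Then $\theta\cJ[\kappa]=\sum_\bl\epsilon^\bl\cJ[\kappa_\bl]$, with $\kappa_0=\dv g$.
\item[(ii)] We have $\cJ[\kappa^1,\dots,\kappa^q]=\sum_\bl\epsilon^\bl\cJ[\kappa_\bl]$, where $\kappa_0$ represents $\{\kappa^1,\dots,\kappa^q\}$ after inverting $t$.
\end{enumerate}
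Here $\kappa_\bl$ is a $\mathbb{Z}[t]$-combination of conditions. Their level is the sum of the levels of the inserted conditions and of $l_i$ copies of each $K_i$. Their order along any form is at least the corresponding sum of orders.
\end{lemma}

\begin{proof}
(i) Let $Z_\bk$ be the closure of $\kappa\times\bK^\bk$, and $z_1$ the point carrying $\kappa$. Evaluating $g$ on the jet at $z_1$ gives a function on $Z_\bk$ which is invariant under translations of $z$. So the part of its divisor on which all roots equal $z_1$ has the form $\mathbb{A}^1\times\kappa_\bk$.

Consider any component of the divisor, and suppose that at its general point exactly $\bl$ of the roots equal $z_1$. By (P1), $Z_\bk$ is \'etale locally $Z_\bl\times\bK^{\bk-\bl}$ near this point, and $g$ comes from the first factor. Hence
\begin{equation}\label{eq-divisor}
\dv(g|_{Z_\bk})=\sum_{\bl\leq\bk}\overline{\kappa_\bl\times\bK^{\bk-\bl}} .
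\end{equation}
The left side has class $\theta[Z_\bk]$. Now apply (P2) and (P3).

(ii) For $q=2$, the same argument applies to the function $g=z_2-z_1$, of weight $t$, on the closure of $\kappa^1\times\kappa^2\times\bK^\bk$. For $q>2$, append $\kappa^3,\dots,\kappa^q$ to $\bK$, apply the case $q=2$, differentiate, and use induction on $q$. At $\epsilon=0$ this procedure gives $t^{q-1}[Z]=[\mathbb{A}^1\times\kappa_0]$ in $\CH^T(Z)$. Restricting to the origin gives the claim on $\kappa_0$.
\end{proof}

\begin{lemma}\label{lem-elementary}
\begin{enumerate}
\item[(i)] Suppose that each $K_i$ is invariant under multiplication by units of $\mathbb{C}[[z]]$. Then $\cJ[S_j]=Q^j\cJ$, where $S_j$ has level $(N,dj)$.
\item[(ii)] If a condition $\kappa$ of level $(N,L+1)$ is regarded as one of level $(N,L)$, then $\cJ[\kappa]$ is replaced by $\big(dh-Lt-t\sum_iL_i\epsilon_i\partial_{\epsilon_i}\big)\cJ[\kappa]$.
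\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the closure of $S_j\times\bK^\bk$ is $\{x=(z-z_1)^jx':x'\in\bK^\bk\}$. Its class is $\prod_{i<j}(h-it)^{n+2}\cdot\md(\bK^\bk)(h-jt)$, which gives the formula. Part (ii) follows from the definition of $\langle A\rangle$.
\end{proof}

\section{Reduction to hypergeometric series}\label{sec-hyper}

\subsection{Hypergeometric series}

Let $\Lambda=\Zp[h,t,Q][[\epsilon]]$, where now the variables commute. For $f\in\mathbb{Q}[h,t^{\pm1},Q][[\epsilon]]$, let $\Op(f)$ be the operator obtained by writing the powers of $Q$ on the left.

Take countably many indices $v$, each with a weight $\theta_v\in\mathbb{Z}h+\mathbb{Z}t$, and let
\[
A=\Zp[h,t,Q,\xi_v^{\pm1},\eta_v][[\epsilon]].
\]
Define a functional, linear over $\mathbb{Q}[h,t^{\pm1},Q][[\epsilon]]$, by
\begin{equation}\label{eq-integral}
\int\prod_v\xi_v^{c_v}\eta_v^{l_v}=\prod_v\prod_{0\leq i<l_v}\big(\theta_v+(c_v-i)t\big).
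\end{equation}
A \emph{potential} is an element $V\in A$ that vanishes at $\epsilon=0$ and does not involve $h$ or $t$. Its hypergeometric series is $\cE=\int e^{V/t}$. Modulo any power of $(\epsilon)$, only finitely many $v$ occur.

\begin{proposition}\label{prop-reduction}
There is a potential $V$ with $\cJ=\Op(\cE)\cdot1$. It can be chosen so that, for any conditions appended to $\bK$ with variables $y$, the enlarged list has such a potential which equals $V$ at $y=0$.
\end{proposition}

The proof is given in Appendix \ref{app-reduction}. We fix such a $V$.

Let $\Fr$ be the ring endomorphism of $A/p$ that sends $t$ to $0$, $h$ to $h^p-t^{p-1}h$, and every other variable to its $p$-th power. We will use Jacobson's formula: for a derivation $\partial$ killing $t$, and a function $g$, we have
\begin{equation}\label{eq-jacobson}
(t\partial+g)^p\equiv t^p\partial^p+g^p+t^{p-1}\partial^{p-1}(g)\pmod p .
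\end{equation}

\begin{lemma}\label{lem-average}
For $f\in A$, put $\av(f)=\cE^{-1}\int fe^{V/t}$. Then $\av(f)\in\Lambda$, and for $f,f'\in A/p$ we have
\[
\av(f'\Fr f)=\av(f')\,\Fr\av(f).
\]
\end{lemma}

\begin{proof}
By (\ref{eq-integral}), $\av$ kills the images of the operators
\[
D_v=t\partial_{\xi_v}+\theta_v/\xi_v-\eta_v+\partial_{\xi_v}V,\qquad
D'_v=t\partial_{\eta_v}+1-\xi_v+\partial_{\eta_v}V .
\]
At $\epsilon=0$, the $D_v$ allow us to remove all the $\eta_v$ from $f$, and then the $D'_v$ allow us to replace all the $\xi_v$ by $1$. By successive approximation, $f=c+\sum D(g_D)$ with $c\in\Lambda$ and $g_D\in A$, where $D$ runs over the $D_v$ and $D'_v$. So $\av(f)=c$.

At $t=0$, each $D$ is multiplication by a function $\overline D$. By (\ref{eq-jacobson}), $D^p$ is multiplication by $\Fr\overline D$ modulo $p$. Applying $\Fr$ to the expression for $f$, we get
\[
f'\Fr f=f'\Fr c+\sum D^p(f'\Fr g_D).
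\]
Now apply $\av$.
\end{proof}

\subsection{Reduction modulo $(p,h^2)$}

Let $\cM=\{\Op(\cE f)\cdot1:f\in\Lambda\}$. We claim that
\[
R:\cM\to\Lambda/(p,h^2),\qquad \Op(\cE f)\cdot1\mapsto f,
\]
is well defined. For $D=\sum Q^jD_j\in\cD[[\epsilon]]$, we have $\Op(\cE)D=\Op(\cE f_D)$, where
\[
f_D=\sum_jQ^j\,\frac{\cE(h+jt)}{\cE(h)}\,D_j .
\]
Modulo each power of $(\epsilon)$, the fraction is the value of $\av$ on a monomial in the $\xi_v$. So it lies in $\Lambda$. The map $D\mapsto f_D$ is the identity modulo $(\epsilon)$, hence it is a bijection onto $\Lambda$. If $\Op(\cE f_D)\cdot 1=0$, then $D\cdot1=0$, because $\Op(\cE)$ is invertible. Lemma \ref{lem-annihilator} then gives $f_D\in(p,h^2)$, which proves the claim.

By Lemma \ref{lem-average}, $\cM$ is stable under $h$ and $t\partial_{\epsilon_i}$. The map $R$ is linear over $\Zp[t,Q][[\epsilon]]$. Put $\vartheta=Q\partial_Q$ and $U=t\,\vartheta\cE/\cE=\av(\vartheta V)$. Then $U$ vanishes at $\epsilon=0$, and
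\begin{equation}\label{eq-h-action}
R(h\mu)=(h+t\vartheta+U)R(\mu)\qquad\text{for }\mu\in\cM .
\end{equation}

\begin{proposition}\label{prop-R}
All the series $\cJ[\kappa^1,\dots,\kappa^q]$ lie in $\cM$. Write $R[\kappa^1,\dots,\kappa^q]$ for their images. Then in $\Lambda/(p,h^2)$ we have
\begin{align}
R[\kappa,\kappa']&\equiv R[\kappa]\,R[\kappa']\pmod t,\label{eq-R1}\\
R[\kappa,\underbrace{b,\dots,b}_{p}]&=R[\kappa]\,\Fr R[b],\label{eq-R2}\\
t^{p-1}\big(U-\vartheta^{p-1}U\big)&=U^p-\Fr U.\label{eq-R3}
\end{align}
\end{proposition}

\begin{proof}
Use a potential for the enlarged list. The operator $t\partial_y$ acts on $\int fe^{V/t}$ by replacing $f$ with $(t\partial_y+\partial_yV)f$. This gives the first assertion.

If $g=t\partial_y\cE/\cE$ and $g'=t\partial_{y'}\cE/\cE$, then $t^2\partial_y\partial_{y'}\cE/\cE=gg'+t\partial_yg'$. This gives (\ref{eq-R1}).

By (\ref{eq-jacobson}), $(t\partial_y+\partial_yV)^p\equiv\Fr(\partial_yV)$. So (\ref{eq-R2}) follows from Lemma \ref{lem-average}.

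Likewise $(t\vartheta+\vartheta V)^p-t^{p-1}(t\vartheta+\vartheta V)\equiv\Fr(\vartheta V)$. Hence $(t\vartheta+U)^p-t^{p-1}(t\vartheta+U)$ sends $1$ to $\Fr U$. Expanding by (\ref{eq-jacobson}) gives (\ref{eq-R3}).
\end{proof}

\section{A vanishing theorem}\label{sec-vanishing}

In this section we assume that each $K_i$ is invariant under units, and that $p\mid L_i$. Let $G_1,G_2$ be forms of degrees $m_1,m_2$ whose common zero locus in $X$ has codimension 2. Suppose that $K_i$ has order $\geq\nu_{i\sigma}$ along $G_\sigma$.

For $\beta=(e,\bk)\in\mathbb{Z}_{\geq0}^{1+r}$, we write $f_\beta$ for the coefficient of $Q^e\epsilon^\bk$ in $f$. For $\nu=(\nu_1,\nu_2)\in\mathbb{Z}_{\geq 0}^2$, put
\[
\omega_\sigma(\beta)=m_\sigma e-\sum_ik_i\nu_{i\sigma},\qquad
c(\nu,\beta)=\#\{\sigma\in\{1,2\}:\nu_\sigma>\omega_\sigma(\beta)\}.
\]
Thus $c$ counts the forms that would be forced to vanish on a curve of degree $e$ satisfying all the conditions. Clearly
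\begin{equation}\label{eq-subadditive}
c(\nu+\nu',\beta+\beta')\leq c(\nu,\beta)+c(\nu',\beta').
\end{equation}

\begin{theorem}\label{thm-vanishing}
If $\kappa$ has order $\geq\nu_\sigma$ along $G_\sigma$ for $\sigma=1,2$, then $h^{c(\nu,\beta)}$ divides $R[\kappa]_\beta$ in $\mathbb{F}_p[t,h]/(h^2)$.
\end{theorem}

We need a set of generators for certain Chow groups. Put $G_0=F$ and $m_0=d$. Let $\nu_0,\nu_1,\nu_2\geq0$ and $0\leq j<p$, and put $\nu'_\sigma=\lceil(\nu_\sigma-m_\sigma j)/p\rceil_+$. Choose $N=N_0+pN'$ with $N_0\geq m_\sigma j$ and $N'\geq\nu'_\sigma$ for all $\sigma$. Let
\[
\Sigma=\{x\bmod z^N:z^{\nu_\sigma}\mid G_\sigma(x)\ \text{for all }\sigma\},\qquad
\Sigma'=\{x\bmod z^{N'}:z^{\nu'_\sigma}\mid G_\sigma(x)\ \text{for all }\sigma\}.
\]

\begin{lemma}\label{lem-generation}
The group $\CH^T(\Sigma)[t^{-1}]/(p,h-jt)$ is spanned over $\mathbb{F}_p[t^{\pm1}]$ by the classes $\{S_j,b,\dots,b\}$. Here $S_j$ has level $(N_0,dj)$, and $b\subset\Sigma'$ is a condition of level $(N',\nu'_0)$, repeated $p$ times.
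\end{lemma}

The proof is given in Appendix \ref{app-generation}.

\begin{proof}[Proof of Theorem \ref{thm-vanishing}]
We use induction on $e+|\bk|$, and prove at the same time that $h^{c(0,\beta)}$ divides $U_\beta$.

Suppose $\beta=0$. Then $U_0=0$. Write $[\kappa]=\sum P_j[S_j]$ by Lemma \ref{lem-homology}. By (\ref{eq-phi}), $R[\kappa]_0=P_0$. The restriction of $[\kappa]$ to $\{x(0)\neq0\}$ is the image of $P_0$ in $H^*(X)[t]$, or in $H^*(\mathbb{P}^{n+1})[t]$ if $L=0$. It is supported over the zero locus of the $G_\sigma$ with $\nu_\sigma>0$, which has codimension $c(\nu,0)$. So $h^{c(\nu,0)}\mid P_0$.

Now let $\beta\neq0$, and let $0\leq j<p$ be the residue of $e$. Let $(N,\nu_0)$ be the level of $\kappa$. After increasing $N$, we have $\kappa\subset\Sigma$ as in Lemma \ref{lem-generation}. We compute in $\mathbb{F}_p[t^{\pm1},h]/(h^c)$, where $c=c(\nu,\beta)$. For conditions $\kappa'$ of orders $\geq\nu_1,\nu_2$, define
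\[
\Phi(\kappa')=\begin{cases}R[\kappa']_\beta,&\text{if }j=0,\\[2pt]
R[\kappa']_\beta+U_\beta R[\kappa']_0/(jt),&\text{if }j\neq0.\end{cases}
\]

\emph{Step 1: $\Phi$ factors through $\CH^T(\Sigma)$, with $h$ acting as $h+jt$.} In (\ref{eq-h-action}), the terms $U_{\beta_1}R[\kappa']_{\beta-\beta_1}$ with $\beta_1\neq\beta$ vanish by induction and (\ref{eq-subadditive}). So
\[
R(h\cJ[\kappa'])_\beta=(h+jt)R[\kappa']_\beta+U_\beta R[\kappa']_0,\qquad R(h\cJ[\kappa'])_0=hR[\kappa']_0 .
\]
If $j=0$, then (\ref{eq-R3}) gives $t^{p-1}U_\beta=(U^p-\Fr U)_\beta$. This is divisible by $h^{c(0,\beta)}$ by induction, and so $U_\beta R[\kappa']_0=0$. Thus in both cases, multiplying $\cJ[\kappa']$ by $h$ multiplies $\Phi$ by $h+jt$.

In Lemma \ref{lem-boundary}, a term with $\bl\neq0$ contributes $R[\kappa_\bl]_{(e,\bk-\bl)}$. The orders of $\kappa_\bl$ and the numbers $\omega_\sigma$ have increased by the same amounts, so this term vanishes by induction. Hence $\Phi$ respects the relations (C1).

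\emph{Step 2: $\Phi=0$.} By Lemma \ref{lem-generation} and the nilpotence of $h$, it suffices to evaluate $\Phi$ on the cycle $\kappa_0$ that Lemma \ref{lem-boundary}(ii) attaches to $(S_j,b,\dots,b)$. This cycle has level $(N,dj+p\nu'_0)$. By Lemma \ref{lem-elementary}(ii) and $p\mid L_i$, lowering the level to $(N,\nu_0)$ multiplies $\Phi$ by a scalar. So we may keep the higher level.

By (\ref{eq-R2}) and Lemma \ref{lem-elementary}(i),
\[
R[S_j,b,\dots,b]=Q^j\Fr R[b].
\]
The terms with $\bl\neq0$ vanish as in Step 1, and the constant term is zero if $j\neq0$. So $\Phi(\kappa_0)=0$ unless $\beta=(j,0)+p\beta'$, in which case $\Phi(\kappa_0)=\Fr(R[b]_{\beta'})$. If $\nu_\sigma>\omega_\sigma(\beta)=m_\sigma j+p\,\omega_\sigma(\beta')$, then $\nu'_\sigma>\omega_\sigma(\beta')$. Thus $c(\nu',\beta')\geq c$, and $\Phi(\kappa_0)=0$ by induction.

\emph{Step 3.} If $j=0$, we are done. If $j\neq0$, apply Step 2 with $\nu=0$ to the trivial condition, for which $R=1$. This shows that $h^{c(0,\beta)}$ divides $U_\beta$. For general $\nu$, we then have $U_\beta R[\kappa]_0=0$ by (\ref{eq-subadditive}). So $R[\kappa]_\beta=\Phi(\kappa)=0$.
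\end{proof}

\section{Contracted divisors}\label{sec-divisors}

\begin{theorem}\label{thm-main}
Let $E=\{G_E=0\}\subset X$ be a prime divisor of degree $k_E$, contracted by a birational map to a smooth projective variety $Y$. Then $p\mid k_E$.
\end{theorem}

We will compute one coefficient of (\ref{eq-R1}) in two ways.

\subsection{The conditions attached to $E$}

Blow up repeatedly the center of $E$ on $Y$, each time in a neighborhood of its generic point. After finitely many steps the center becomes a divisor \cite[Lemma 2.45]{KM98}. So $E$ is, birationally, the exceptional divisor over a smooth center $\{u_1=\dots=u_c=0\}$ in a smooth variety, where $c\geq2$.

Let $W_0$ be the affine chart of the blow-up of $\{u_2=\dots=u_c=0\}$ on which $u_3/u_2,\dots,u_c/u_2$ are regular. Then $E$ is the exceptional divisor of the blow-up $W\to W_0$ of $\{u_1=u_2=0\}$. Let $\ell\subset W$ be a general exceptional fiber, so that $E\cdot\ell=K_W\cdot\ell=-1$. The function $w=u_1/u_2$ is a coordinate on $\ell$. Shrinking $W_0$, we may assume that its zeros and poles are prime divisors $E_0$ and $E_\infty$.

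Choose a form $G$ such that $X^\circ=X\setminus\{G=0\}$ meets $E$ and embeds in $W\setminus(E_0\cup E_\infty)$. Since $X^\circ$ is affine, its complement in $W$ is a union of prime divisors $E_i$, $i\in I=\{0,\infty,1,\dots,r\}$. Put $k_i=E_i\cdot\ell$, so that $k_0=k_\infty=1$, and put $\bk=(k_1,\dots,k_r)$.

Shrink $W_0$, and $X^\circ$ with it, so that the image of $E_i$ in $W_0$ has an equation $g_i$, with $g_0=u_1$. For $0\leq i\leq r$ let $P_i=g_i/u_2^{k_i}$. Then $P_0=w$, and
\[
\dv P_i=E_i-k_iE_\infty,\qquad P_i\in\mathcal{O}(W_0)[w],\qquad
\mathcal{O}(X^\circ)=\mathcal{O}(W_0)[w,P_0^{-1},\dots,P_r^{-1}].
\]
Let $f_1,\dots,f_q$ generate $\mathcal{O}(W_0)$. Replacing $G$ by a power, we may assume that $G$, $P_iG$, $f_jG$ and $u_2G$ are all forms, of the same degree $m$. We call $G,P_0G,\dots,P_rG$ the \emph{unit forms}. They do not vanish on $X^\circ$, so each of them meets $E$ in codimension 2.

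The map $\pi:W\dashrightarrow X$ is given by sections, without common divisor, of a line bundle $\mathcal{L}$. Put $e=\mathcal{L}\cdot\ell$. For a form $H$, let $\nu_i(H)$ be the order along $E_i$ of the corresponding section. Let $\rho_i$ be the order of the Jacobian of $\pi$ along $E_i$. Intersecting with $\ell$, we get, for every unit form $H$,
\begin{equation}\label{eq-degrees}
\sum_{i\in I}k_i\nu_i(H)=me,\qquad
\sum_{i\in I}k_i\nu_i(G_E)=k_Ee+1,\qquad
\sum_{i\in I}k_i\rho_i=\sfa e-1 .
\end{equation}

Fix a multiple $N$ of $p$ which is large compared with all these numbers. For $i\in I$, consider the arcs in $\widehat X\setminus0$ lying over $\pi\circ\gamma$, where $\gamma$ is an arc in $W$ centered at a point of $E_i$ at which $\pi$ is defined. Let $K_i\subset J_{N,N}$ be the closure of their jets. It is a condition, invariant under units, and of order $\geq\nu_i(H)$ along each form $H$ above.

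At the jet of a general such $\gamma$, the differential of the map induced by $\pi$ on jets is the Jacobian matrix over $\mathbb{C}[z]/z^N$. Its kernel has dimension at most $\rho_i$. So
\begin{equation}\label{eq-dimK}
\dim K_i\geq(n+1)N-1-\rho_i .
\end{equation}
We apply the preceding sections to $\bK=(K_1,\dots,K_r)$ and $\beta=(e,\bk)$.

\begin{lemma}\label{lem-product}
$\big(R[K_0]\,R[K_\infty]\big)_\beta=0$.
\end{lemma}

\begin{proof}
Let $\beta=\beta_0+\beta_\infty$. For a form $H$, define $\omega_H$ as in Section \ref{sec-vanishing}, and put $\delta_i(H)=\omega_H(\beta_i)-\nu_i(H)$ for $i=0,\infty$. By (\ref{eq-degrees}), $\delta_0+\delta_\infty$ is $0$ on unit forms and $-1$ on $G_E$.

Since $\delta_0(wG)=\delta_0(G)-1$, there is a unit form $H$ with $\delta_0(H)\neq0$. So for each of $H$ and $G_E$, one of $\delta_0,\delta_\infty$ is negative. By Theorem \ref{thm-vanishing} for the pair $(H,G_E)$, the product $R[K_0]_{\beta_0}R[K_\infty]_{\beta_\infty}$ is divisible by $h^2$.
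\end{proof}

\subsection{The collision of $K_0$ and $K_\infty$}

Let $Z$ be the closure of $K_0\times K_\infty\times\bK^\bk$, with $K_0$ placed at $0$ and $K_\infty$ at a variable point $s$. Write $\lambda_0=z$, $\lambda_\infty=z-s$, and $M=N(|\bk|+2)$. Let $S_e\subset J_{M,M}$ be as in Section \ref{sec-recap}. By (\ref{eq-degrees}) and (\ref{eq-dimK}),
\begin{equation}\label{eq-dimZ}
\dim Z\geq(n+1)M-\sfa e=\dim S_e .
\end{equation}
Choose $\xi\in\widehat X$ over a general point of $E$. Let $o$ be the point given by $s=0$, $\lambda_i=z^{k_i}$ and $x=z^e\xi$.

\begin{lemma}\label{lem-smooth}
The variety $Z$ has dimension $\dim S_e$, it contains $o$, and $s:Z\to\mathbb{A}^1$ is smooth at $o$.
\end{lemma}

\begin{proof}
Parametrize the fiber $\ell$ through $[\xi]$ by $\gamma$, with $w(\gamma(z))=w(\xi)z/(z-1)$. The sections defining $\pi$ pull back to a polynomial $x(z)$ of degree $e$ with leading coefficient $\xi$. Let $\lambda_i$ be the equation of $\gamma^*E_i$.

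Near each root of $\prod\lambda_i$, move $\gamma$ by a small general translation in local analytic coordinates of $W$. The moved discs meet $\bigcup E_i$ transversally, at smooth points where $\pi$ is defined. So they determine points of $Z$, and these converge to $(\lambda,x)$ by the continuity of Weierstrass division. Hence $(\lambda,x)\in Z$. Replacing $x$ by $\tau^ex(z/\tau)$ and letting $\tau\to0$ gives $o\in Z$.

Choose general linear coordinates $x^{(0)},\dots,x^{(n+1)}$. Then $\partial_0F(\xi)\neq0$, and $x^{(2)},\dots,x^{(n+1)}$ are local coordinates at $\xi$ on the cone over $E$. Consider the equations
\[
s=0,\quad\deg x^{(0)}<M-(d-1)e,\quad\deg x^{(1)}\leq e,\quad\deg\big(x^{(i)}-\xi^{(i)}z^e\big)<e\ \ \text{for }i\geq2 .
\]
There are $(n+1)M-\sfa e$ of them. By (\ref{eq-dimZ}), it suffices to show that they cut out the reduced point $o$ on $Z$ near $o$.

Take a solution over $\mathbb{C}[\varepsilon]/\varepsilon^2$ centered at $o$, and write $x=z^e\xi+\varepsilon x'$. The equation involving $F$ says that $z^{M-(d-1)e}$ divides $dF_\xi(x')$. Hence $\deg x\leq e$ and $F(x)=0$. Let $\xi_\varepsilon$ be the coefficient of $z^e$ in $x$.

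By (P3) and (\ref{eq-degrees}), $(u_2G)(x)$ is divisible by a monic polynomial of degree $me+1$, so it is zero. Since $u_2$ is an equation of $E$ in $X^\circ$, the point $\xi_\varepsilon$ lies on the cone over $E$. Therefore $\xi_\varepsilon=\xi$.

In the same way, each of $G(x)$, $(f_jG)(x)$ and $(P_iG)(x)$ is a constant multiple of the monic polynomial of degree $me$ given by (P3). So
\[
G(x)=G(\xi)\prod_{i\in I}\lambda_i^{\nu_i(G)},\qquad f_j(x)=f_j(\xi),\qquad P_i(x)=P_i(\xi)\,\lambda_i/z^{k_i}.
\]
In particular $w(x)=w(\xi)$. Thus $z^{-e}x$, which is an arc in the variable $1/z$, is constant in $X^\circ$. It follows that $\lambda_i=z^{k_i}$, then that $G(x)=G(\xi)z^{me}$, and finally that $x=z^e\xi$.
\end{proof}

\begin{lemma}\label{lem-collision}
$R[K_0,K_\infty]_\beta=k_Eh$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-boundary}(ii), the left side equals $\sum_{\bl\leq\bk}R[\kappa_\bl]_{(e,\bk-\bl)}$. Here the $\kappa_\bl$ describe the divisor of $s$ on $Z$, as in (\ref{eq-divisor}).

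Let $\kappa$ be a component of $\kappa_\bl$, and put $l_0=l_\infty=1$. Along each of our forms $H$, it has order at least $\sum_{i\in I}l_i\nu_i(H)$. Call $\kappa$ \emph{excessive} if its order along some unit form $H$ is larger than this. In that case its contribution vanishes, by (\ref{eq-degrees}) and Theorem \ref{thm-vanishing} for the pair $(H,G_E)$. Moreover $\overline{\kappa\times\bK^{\bk-\bl}}$ does not contain $o$, since otherwise (P3) would give $z^{me+1}\mid H(z^e\xi)$.

Suppose that $\kappa$ is not excessive. A general jet $x\in\kappa$ has $\ord G(x)\leq me$, so $\ord x\leq e$. By Hensel's lemma, it agrees modulo $z^{N-de}$ with an arc in $\widehat X$. Along this arc we have
\[
\ord f_j\geq0,\qquad\ord w=0,\qquad\ord P_i=l_i-k_i\leq0 .
\]
Since $P_i\in\mathcal{O}(W_0)[w]$, we conclude that $\bl=\bk$ and that the arc is centered in $X^\circ$. Then $\ord G(x)=me$ gives $\ord x=e$, and $\ord G_E(x)>k_Ee$ shows that the center lies in $E$.

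Let $S_{e,E}$ be the closure of the part of $S_e\setminus S_{e+1}$ lying over $E$. It is irreducible of dimension $\dim Z-1$, and it contains $\kappa$. So $\kappa=S_{e,E}$. By Lemma \ref{lem-smooth}, exactly one component of $\dv s$ passes through $o$, and it has multiplicity 1. It is not excessive, so it is $S_{e,E}$.

Finally, $S_{e,E}$ is the divisor of $G_E(x'(0))$ on $S_e$, up to a multiple of $S_{e+1}$. So $\langle S_{e,E}\rangle=(Q^ek_Eh-cQ^{e+1})\cdot1$ for an integer $c$. Hence $R[S_{e,E}]_{(e,0)}=k_Eh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By (\ref{eq-R1}) and Lemmas \ref{lem-product} and \ref{lem-collision}, $k_Eh=0$ in $\mathbb{F}_p[h]/(h^2)$.
\end{proof}

\subsection{Maps between hypersurfaces}

\begin{corollary}\label{cor-maps}
In the situation of Theorem \ref{thm-maps-intro}, statements (i), (ii) and (iii) hold.
\end{corollary}

\begin{proof}
Composing the forms that define $\varphi^{-1}$ with those that define $\varphi$ gives $x\mapsto C(x)\,x$, where $C$ is a form of degree $mm'-1$. A prime divisor lies in $\{C=0\}$ exactly when it is mapped into the indeterminacy locus of $\varphi^{-1}$, that is, when it is contracted. The Jacobian divisor $K_X-\varphi^*K_{X'}$ has degree $\sfa'm-\sfa$, and it is also supported on the contracted divisors. So (i) follows from Theorem \ref{thm-main}.

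In case (ii), part (i) gives $mm'=1$, so $\varphi$ contracts no divisor. In case (iii), the same conclusion follows directly from Theorem \ref{thm-main}. Then $C$ is constant, so $m=m'=1$, and $\varphi$ is a linear isomorphism.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop-reduction}}\label{app-reduction}

We deform the factorizable family $(\bK^\bk)$, through factorizable families of real cycles, to an explicit one.

\subsection{Paths of chains}

A \emph{chain} is a finite $\Zp$-combination of oriented semialgebraic submanifolds, not necessarily bounded, regarded as a current. The boundary of a chain is a chain, and chains compute Borel--Moore homology (\cite{Har75}, \cite[\S9.2]{KS90}). A chain on an open subset may be regarded as a chain on the whole space.

A \emph{path} in $Y$ is a family of chains $C(s)$, $s\in[0,1]$, with two properties. It is continuous as a family of currents, and for all but finitely many $s$ it is the slice of a fixed chain $\mathbf{C}$ in $Y\times[0,1]$. Sums, boundaries and products of paths are paths.

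Discard the cells of $\mathbf{C}$ that lie in fibers over $[0,1]$, and let $\mathrm{tr}_sC$ be the push-forward to $Y$ of the part of $\mathbf{C}$ over $[0,s]$. This is again a path. If the $C(s)$ are cycles on an open subset $Y^\circ$, then Stokes' theorem and continuity give
\begin{equation}\label{eq-stokes}
\partial\,\mathrm{tr}_sC=C(s)-C(0)\quad\text{on }Y^\circ .
\end{equation}

\subsection{Auxiliary coordinates and standard families}

Enlarge $J_\bk$ by coordinates $v_1,v_2,\dots$ and $v'_1,v'_2,\dots$, each taking values in $\mathbb{C}[z]/\prod\lambda_i$. The coefficient of $z^i$ in such a coordinate $v$ has weight $\theta_v-it$, where $\theta_v=h$ for the first sequence and $\theta_v=t$ for the second. Each of our chains will be pulled back from finitely many of these coordinates. Such pull-backs affect neither (P1) nor $\langle A\rangle$.

Let $\Delta_\bk\subset J_\bk$ be the locus where all the roots coincide. It is the product of $J_{N(\bk),L(\bk)}$ with a representation of $T$.

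An invariant cycle on $\Delta_\bk$ whose equivariant class is zero bounds an invariant chain. To see this, use $M$ coordinates of each kind. Then $T$ acts freely outside a subset of codimension $M$. For $M$ large, the homology of the free quotient is the equivariant homology in the degree in question, so the cycle bounds on the free locus. The complement has too small a dimension to carry any further boundary.

A \emph{type} is a tuple $\alpha=(\bk,j,i,i')$ of nonnegative integers with $\bk\neq0$ and $j\leq\lceil L(\bk)/d\rceil$. It defines a condition of level $(N(\bk),L(\bk))$,
\[
\sigma_\alpha=S_j\cap\{v_1(0)=\dots=v_i(0)=v'_1(0)=\dots=v'_{i'}(0)=0\},
\]
whose class is $h^it^{i'}[S_j]$.

Impose $\sigma_\alpha$ at the roots of a monic polynomial $\mu_\alpha$ of degree $m_\alpha$, for finitely many $\alpha$. The closure $\sigma^\bmm$ is the fundamental cycle of the scheme defined by
\[
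x=\prod\mu_\alpha^{j_\alpha}\,x',\qquad
\prod\mu_\alpha^{(L(\bk_\alpha)-dj_\alpha)_+}\ \Big|\ F(x'),\qquad
\prod_{\alpha\,:\,v(0)=0\text{ on }\sigma_\alpha}\mu_\alpha\ \Big|\ v .
\]
Indeed, by Section \ref{sec-recap} all fibers of this scheme over $B_\bmm$ have the expected dimension. So it is a complete intersection, flat over $B_\bmm$. Multiplying the weights of its equations, we get
\[
\langle\sigma^\bmm\rangle=\frac{1}{\bmm!\,t^{|\bmm|}}\
\phi_j\prod_{0\leq i<l}\big(dh-(L+i)t\big)\prod_v\prod_{0\leq i<l_v}(\theta_v-it).
\]
Here $j$, $L$, $l$ and $l_v$ are linear in $\bmm$. Namely,
\[
j=\sum m_\alpha j_\alpha,\qquad L=\sum m_\alpha L(\bk_\alpha),\qquad l=\sum m_\alpha\big(dj_\alpha-L(\bk_\alpha)\big)_+,
\]
and $l_v$ is the sum of the $m_\alpha$ for which $v(0)=0$ on $\sigma_\alpha$.

For a polynomial $P$ we have $\phi_jP(h)=\Op(Q^jP(h+jt))\cdot1$. Add one more index, of weight $dh$, and compare with (\ref{eq-integral}). We find monomials $M_\alpha$ in the $\xi_v^{\pm1}$ and $\eta_v$ such that
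\begin{equation}\label{eq-standard}
\langle\sigma^\bmm\rangle=\Op\Big(\int\prod_\alpha\frac{(Q^{j_\alpha}M_\alpha/t)^{m_\alpha}}{m_\alpha!}\Big)\cdot1 .
\end{equation}

Now take coefficients $c_\alpha\in\Zp$, with finitely many nonzero for each $\bk$. Let $C_\bk$ be the sum, over all $\bmm$ with $\sum m_\alpha\bk_\alpha=\bk$, of the push-forwards of $c^\bmm\sigma^\bmm$ along $\lambda_i=\prod\mu_\alpha^{k_{\alpha i}}$. The family $(C_\bk)$ is factorizable. By (P2) and (\ref{eq-standard}),
\[
\sum_\bk\epsilon^\bk\langle C_\bk\rangle=\Op\Big(\int e^{V/t}\Big)\cdot1,\qquad V=\sum_\alpha c_\alpha\epsilon^{\bk_\alpha}Q^{j_\alpha}M_\alpha .
\]

\subsection{The deformation}

By induction on $\bk$, we construct the coefficients $c_\alpha$ with $\bk_\alpha=\bk$, together with a path of invariant cycles $A_\bk(s)$ on $J_\bk$. We require that $A_\bk(0)=\bK^\bk$, that $A_\bk(1)=C_\bk$, and that the family be factorizable for every $s$. Then (\ref{eq-stokes}) gives $\langle\bK^\bk\rangle=\langle C_\bk\rangle$, which is the first assertion of the proposition. The construction for $\bk$ involves only the indices $\bl\leq\bk$, so the second assertion follows too.

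Suppose that everything has been constructed for $\bl<\bk$. The \'etale maps of (P1) with $0<\bl<\bk$ cover $J_\bk\setminus\Delta_\bk$. The products $A_\bl(s)\times A_{\bk-\bl}(s)$ are compatible, because near any point each of them is the product over the distinct roots. So they define a path $A^\circ(s)$ of invariant cycles on $J_\bk\setminus\Delta_\bk$. By (\ref{eq-stokes}),
\[
A'(s)=\bK^\bk+\partial\,\mathrm{tr}_sA^\circ
\]
is a path of invariant cycles on $J_\bk$ which extends $A^\circ(s)$.

For the moment, set $c_\alpha=0$ when $\bk_\alpha=\bk$. Then $\delta=A'(1)-C_\bk$ is a cycle on $\Delta_\bk$. Its class in $J_\bk$ is that of the algebraic cycle $\bK^\bk-C_\bk$. Restricting to the fiber over $0\in B_\bk$, we see that $\bk!\,t^{|\bk|-1}[\delta]$ is algebraic.

By Lemma \ref{lem-homology}, $[\delta]$ is a combination of the classes $h^it^{i'}[S_j]$. Take its coefficients as the $c_\alpha$ with $\bk_\alpha=\bk$. This adds $\sum c_\alpha\,\mathbb{A}^1\times\sigma_\alpha$ to $C_\bk$, and does not change $C_\bl$ for $\bl<\bk$. The new $\delta$ has class zero, so $\delta=\partial\Omega$ for an invariant chain $\Omega$ on $\Delta_\bk$.

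Choose two coordinates of weight $h$ on which $\Omega$ does not depend, and let $v,\tilde v$ be their values at the common root. The function $\psi=|v|^2/(|v|^2+|\tilde v|^2)$ is invariant, and $\Omega\cap\{\psi\leq s\}$ is a path from $0$ to $\Omega$. So
\[
A_\bk(s)=A'(s)-\partial\big(\Omega\cap\{\psi\leq s\}\big)
\]
has the required properties. \qed

\section{Proof of Lemma \ref{lem-generation}}\label{app-generation}

For an invariant closed subset $Y$ of a representation of $T$, put
\[
\overline{\CH}(Y)=\CH^T(Y)[t^{-1}]/(p,h-jt).
\]
Let $\mu=\{(\zeta^j,\zeta):\zeta^p=1\}\subset T$. A character of $T$ acts on $\overline{\CH}(Y)$ by zero if it is trivial on $\mu$, and invertibly otherwise. This has two consequences.

\begin{enumerate}
\item[(a)] $\overline{\CH}(Y)$ is spanned by the invariant subvarieties of the fixed locus $Y^\mu$. Indeed, on any other invariant subvariety some coordinate of invertible weight is nonzero, and (C1) lowers the dimension.
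\item[(b)] The class in $\overline{\CH}(Y)$ of an invariant cycle on $Y^\mu$ depends only on its class in the ordinary Chow group of $Y^\mu$. This follows from (C1) and (C2), since the weight of an eigenfunction on a subvariety of $Y^\mu$ is trivial on $\mu$.
\end{enumerate}

The fixed jets are those of the form $x=z^j\xi(z^p)$. So $\Sigma^\mu$ is a vector bundle over $\Sigma'$. We write $\tilde b\subset\Sigma^\mu$ for the preimage of $b\subset\Sigma'$. Let $\Gamma$ be the connected solvable group generated by multiplication by units and by changes of the coordinate $z$. It acts on $\Sigma'$. By (C2), each $\CH_i(\Sigma^\mu)$ is generated by varieties $\tilde b$ with $b$ invariant under $\Gamma$.

In view of (a), (b) and induction on the dimension, it suffices to prove, for such $b$, that
\begin{equation}\label{eq-leading}
\{S_j,b,\dots,b\}=(\text{unit})\cdot[\tilde b]+(\text{a combination of invariant proper subvarieties of }\tilde b).
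\end{equation}

Let $Z$ be the closure of $S_j\times b^p$ over $\mathbb{A}^1\times B_p$. Its refined restriction to the origin is the left side of (\ref{eq-leading}), because $\mathbb{A}^p\to B_p$ is flat. By (P3), its fiber over the origin lies in $\Sigma$.

First restrict $Z$ to the line $u\mapsto(0,z^p-u)$, on which $u$ has weight $pt$. Let $Y$ be the closure of the part over $u\neq0$. The restriction of $[Z]$ is $[Y]$ plus a class supported over $u=0$. On any class supported over $u=0$, the further restriction to $u=0$ is multiplication by $pt=0$. So we only have to restrict $[Y]$.

For $u\neq0$, a fixed point $z^j\xi(z^p)$ lies in $Y$ if and only if the jet of $\xi$ at $u$ lies in $b$. This is because $b$ is $\Gamma$-invariant. The closure $Y'$ of these points is a vector bundle over $\mathbb{A}^1\times b$, with fiber $\tilde b$ over $u=0$.

At a general point of $Y'$ the variety $Y$ is smooth. So on an invariant open subset $Y^\circ\subset Y$ meeting $Y'$, the subvariety $Y'$ is cut out by a regular sequence of coordinates whose weights are nontrivial on $\mu$. Apply (a) to $Y\setminus Y^\circ$. We find that $[Y]$ is a unit multiple of $[Y']$ plus a combination of invariant subvarieties of $Y^\mu\setminus Y^\circ$.

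Each of these subvarieties either lies over $u=0$, or is a proper subvariety of $Y'$ dominating the line. Those of the first kind restrict to zero. Those of the second kind restrict to cycles on $\tilde b$ of smaller dimension. This proves (\ref{eq-leading}). \qed

\end{document}
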